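\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\ko}{\mathcal O}
\newcommand{\kn}{\mathcal N}
\newcommand{\kt}{\mathcal T}
\newcommand{\ks}{\mathcal S}
\newcommand{\kc}{\mathcal C}
\newcommand{\ky}{\mathcal Y}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\title{Zero-cycles on surfaces of lines that vanish on the Fano variety}
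\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the surface of lines meeting a very general line in an arbitrary smooth cubic fourfold. We show that the push-forward of its invariant zero-cycles to the Fano variety has an infinite-dimensional image and a kernel of infinite rank. We also show that the Beauville--Voisin property on the K3 half of the surface fails for all cubics in a Zariski open set as soon as the Fano variety has Picard number at least three, while it holds for the Fermat cubic. This answers questions of Huybrechts.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be the Fano variety of lines of a smooth complex cubic fourfold $X\subset\PP^5$. Shen and Vial \cite{SV} constructed a splitting
$$A:=\CH_0(F)=A_4\oplus A_2\oplus A_0,$$
where $A_0$ is generated by the Beauville--Voisin class $c_F$, and $A_2$ and $A_4$ correspond to the symplectic form $\sigma$ and to its square. Huybrechts \cite{H} compared this splitting with the zero-cycles on the surface $F_{L_0}\subset F$ of lines meeting a general line $L_0$. His results settle the comparison modulo $A_4$. The present paper is about what happens in $A_4$, and about the cycles that $F$ does not see at all.

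\subsection{}
The surface $F_{L_0}$ carries an involution $\iota$, whose quotient is a $16$-nodal quintic $D_{L_0}\subset\PP^3$. By \cite[Theorem 1.1]{H}, the push-forward sends invariant cycles of degree zero to $A_4$, and its $A_2$-component identifies the anti-invariant cycles with $A_2$. This leaves two maps to be understood:
\begin{gather}
\CH_0(D_{L_0})_{\hom}\simeq\CH_0(F_{L_0})^+_{\hom}\longrightarrow A_4,\label{plus}\\
\CH_0(F_{L_0})^-\longrightarrow A\longrightarrow A_4.\label{minus}
\end{gather}
The same theorem asserts that they are non-zero for very general $L_0$, where for \eqref{plus} the cubic is assumed to be very general as well. Their injectivity is raised as a question in \cite[Remarks 1.3 and 4.6]{H}. Laterveer, Mazzanti, and Vial \cite[Theorem 2]{LMV} recently proved the non-vanishing of the analogue of \eqref{plus} for double EPW sextics.

We answer both questions, for every cubic. A subgroup of $A$ is called \emph{infinite-dimensional} if it is not contained in the set of classes represented by one algebraic family of zero-cycles.

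\begin{thm}\label{main}
Let $X$ be any smooth cubic fourfold and $L_0\subset X$ a very general line.
\begin{enumerate}
\item The map \eqref{plus} has a kernel of infinite rank and an infinite-dimensional image. Moreover, for each $n$, a very general effective zero-cycle of degree $n$ on $D_{L_0}$ is the only effective zero-cycle on $D_{L_0}$ with its image in $A$.
\item The map \eqref{minus} has a kernel of infinite rank and an infinite-dimensional image.
\end{enumerate}
\end{thm}

The kernel in (i) has a geometric source: the points of $F_{L_0}$ that represent $c_F$ on $F$ span a subgroup of infinite rank in $\CH_0(F_{L_0})$.

Parts of the theorem hold for many more lines.

\begin{thm}\label{special}
Let $X$ be any smooth cubic fourfold and let $L_0$ range over the Zariski open set of general lines.
\begin{enumerate}
\item The image of \eqref{plus} is infinite-dimensional for $L_0$ outside a countable union of curves.
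\item The map \eqref{minus} is never injective. Its image is infinite-dimensional for $L_0$ outside a countable union of surfaces, and it is zero for $L_0$ in a Zariski dense union of surfaces.
\end{enumerate}
\end{thm}

Some exceptions are expected in (i), since the Bloch--Beilinson conjectures predict that \eqref{plus} vanishes when $X$ and $L_0$ are defined over $\bar\QQ$.

\subsection{}
The injectivity of \eqref{plus} was of interest because of its bearing on products of divisors. Restriction identifies the group $\CH^1(F)_{\pr}$ of primitive divisor classes with $\CH^1(F_{L_0})^-_{\pr}$. By \cite[Theorem 1.2]{H}, all classes in the image of the product map
\begin{equation}\label{prod}
S^2\CH^1(F_{L_0})^-_{\pr}\longrightarrow\CH_0(F_{L_0})
\end{equation}
become proportional on $F$. If they were proportional on $F_{L_0}$, the anti-invariant half of the surface would have a Beauville--Voisin class, like a K3 surface \cite{BV}. This was left open, and considered unlikely, in \cite[Remarks 1.3 and 4.9]{H}. The answer depends on the cubic.

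\begin{thm}\label{main2}\leavevmode
\begin{enumerate}
\item There is a dense Zariski open set of cubic fourfolds such that \eqref{prod} is injective for every $X$ in this set and very general $L_0\subset X$. In particular, for these cubics the products are all proportional if and only if $\rho(F)\leq2$.
\item For the Fermat cubic, where $\rho(F)=21$, and general $L_0$, the image of \eqref{prod} has rank one.
\end{enumerate}
\end{thm}

As Hodge loci are dense, the open set in (i) contains cubics with every Picard number $\rho(F)\leq 21$, so the rank of \eqref{prod} can be as large as $210$. By (ii), the restriction to an open set cannot be removed. Non-proportional products on surfaces in double EPW sextics were found in \cite[Theorem 3]{LMV}. Those are distinguished by their push-forward to the fourfold, which is impossible here.

\begin{remark}
We do not know whether the kernel of \eqref{plus} is countable for very general $L_0$, nor exactly which cubics have to be excluded in Theorem \ref{main2}(i).
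\end{remark}

All proofs let $L_0$ vary. The images are controlled by Mumford's method applied to $\sigma^2$, in the spirit of \cite{V2}. For the kernel of \eqref{plus} and for \eqref{prod}, we spread out a hypothetical rational equivalence and contradict it by an intersection number. This requires control of the Noether--Lefschetz locus in codimension one, as in O'Grady's work on surfaces in $\PP^3$ \cite{OG}. We obtain it from the Ax--Schanuel theorem \cite{BT}, following ideas of \cite{BKU,BU}, after computing the monodromy of the surfaces $F_L$ for every smooth cubic.

\section{Zero-cycles on the Fano variety}

Unless stated otherwise, $X$ is an arbitrary smooth cubic fourfold. We write its equation as $\theta(x,x,x)=0$ for a symmetric trilinear form $\theta$ on $V=\CC^6$.

\subsection{}
Let $p\colon\LL\to F$ and $q\colon\LL\to X$ be the projections from the universal line. The Pl\"ucker class, the hyperplane class, and their pull-backs are denoted by $g$ and $h$. We use the following standard facts; see \cite[Chapters 2 and 6]{H2}.

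The Gauss map of $X$ is finite, and $X$ contains only finitely many planes. The lines of the second type form a subscheme $F'\subset F$ of pure dimension two, which is irreducible for general $X$. The map $q$ is smooth on $\LL^\circ:=p^{-1}(F\setminus F')$. In particular, the preimage under $q$ of a surface has dimension three, so a general line avoids any given subset of codimension two in $X$. Outside such a subset, $C_x:=q^{-1}(x)$ is a complete intersection curve of type $(2,3)$ in $\PP(T_xX)$, the quadric being the second fundamental form. Its class in $F$ is $g^3/18$. Hence
\begin{equation}\label{cover}
\text{the lines parametrised by any divisor in $F$ cover $X$.}
\end{equation}

\begin{lem}\label{integral}
The curve $C_x$ is integral for $x$ outside a subset of codimension two.
\end{lem}

\begin{proof}
Suppose this fails along a divisor $\Theta\subset X$. For general $x\in\Theta$, the curve $C_x$ then has a component of degree at most three. The Gauss map is generically immersive on $\Theta$, so the quadric has rank at least three and contains no plane cubic. Thus the component is rational. These rational curves sweep out a divisor in $\LL$, which does not dominate $F$, because $F$ is not uniruled. So it is the preimage of a divisor in $F$ all of whose lines lie in $\Theta$. This contradicts \eqref{cover}.
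\end{proof}

\subsection{}
Let $f\colon F\dashrightarrow F$ be the Voisin map. It satisfies $f^*g=7g$ and acts by $-2$ on $H^2(F,\QQ)_{\pr}$; see \cite{Am}. These formulae extend from general to all smooth cubics, since $f$ is always regular in codimension one. As $f^*\sigma=-2\sigma$, the map is \'etale wherever it is regular.

We recall from \cite{SV}, see the summary in \cite[Section 2.2]{H}, that $A_4$, $A_2$, $A_0$ are the eigenspaces of $f_*$ for the eigenvalues $4$, $-2$, $1$. The first two are non-zero $\QQ$-vector spaces. The group $A_4$ is the kernel of $\psi\colon A\to\CH^2(F)$, $[L]\mapsto[F_L]$. It is also the kernel of the Fano correspondence $A\to\CH_1(X)$, which sends $3c_F$ to $h^3$. For a triangle $L_0,L_1,L_2$, that is, a plane section of $X$ consisting of three lines, one has
\begin{equation}\label{triangle}
[L_0]_2+[L_1]_2+[L_2]_2=0\quad\text{and}\quad[F_{L_1}]\cdot[F_{L_2}]=6c_F+[L_0]-[L_1]-[L_2].
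\end{equation}
Here $[L]_i$ is the component of $[L]$ in $A_i$.

For $a,b\in A_2$ put $a*b:=\psi(a)\cdot\psi(b)$. The next lemma is essentially known; compare \cite{SV} and \cite[Theorem 3.4]{SYZ}.

\begin{lem}\label{square}
Every line $M$ satisfies $2[M]_4=[M]_2*[M]_2$. Under the isomorphism $\CH_0(F_{L_0})^-\simeq A_2$, the map \eqref{minus} becomes $b\mapsto-\frac12[L_0]_2*b$.
\end{lem}

\begin{proof}
By specialisation we may assume that $M$ is general. With $a=[M]_2$, the second formula in \eqref{triangle} for the degenerate triangle $f(M),M,M$ reads
$$\bigl(\psi(c_F)^2-5c_F\bigr)+\bigl(2\psi(c_F)\psi(a)+4a\bigr)+\bigl(a*a-2[M]_4\bigr)=0.$$
Replacing $M$ by $f^n(M)$ multiplies the three brackets by $1$, $(-2)^n$, and $4^n$. So each of them vanishes.

The group $\CH_0(F_{L_0})^-$ is generated by the classes $[L_1]-[L_2]$ with $L_2=\iota(L_1)$. With $a_i=[L_i]_2$, the $A_4$-component of such a class is $\frac12(a_1+a_2)*(a_1-a_2)=-\frac12a_0*(a_1-a_2)$.
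\end{proof}

\subsection{}
By a constant cycle surface we mean a surface in $F$ all of whose points have class $c_F$. We produce many of them by the familiar device of torsion multisections, applied to the abelian surfaces used by Amerik and Voisin \cite{AV}. For constant cycle surfaces given by the lines in a hyperplane section, see \cite{Hu}.

\begin{lem}\label{dense}
The union of the constant cycle surfaces is Zariski dense in $F$.
\end{lem}

\begin{proof}
A general cubic has a two-dimensional family of three-nodal hyperplane sections, and for a node $x$ of such a section, $C_x$ has geometric genus two \cite{AV}. By specialisation, every smooth cubic contains an irreducible projective surface $X_2$ such that for general $x\in X_2$, the genera of the components of the normalisation $\tilde C_x$ of $(C_x)_{\rm red}$ add up to at most two.

A line $L$ lies in the tangent hyperplane at $x$ if and only if $x$ satisfies two quadratic equations. These have a solution $x\in X_2$. By \eqref{cover}, the lines in a hyperplane section form a family of dimension at most two. So if $L$ is general, then $x$ is general in $X_2$. Also $x\notin L$, and the plane $\langle x,L\rangle$ cuts out a triangle $L,M_1,M_2$ with $M_i\in C_x$.

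Thus, after an \'etale base change of $X_2$, there are components $\Gamma_1,\Gamma_2$ of $\tilde C_x$ with the following property. Put $R_x=\Gamma_1\times\Gamma_2$ if they are distinct and $R_x=S^2\Gamma_1$ otherwise. Then the residual line defines a dominant, generically finite rational map $\bigcup_xR_x\dashrightarrow F$. As $F$ is not uniruled, $R_x$ is not ruled. So the $\Gamma_i$ are two elliptic curves or one curve of genus two. In both cases $R_x$ maps birationally onto a component of $\Pic(\tilde C_x)$.

The homomorphism $\Pic(\tilde C_x)\to A\to A_2$ annihilates $g|_{\Gamma_i}$. Indeed, the image of this class in $\CH_1(X)$ is a hyperplane section of the cone over $\Gamma_i$, and $3h\cdot\CH_2(X)$ consists of classes restricted from $\PP^5$. Consider the points of $R_x$ that have a non-zero multiple in the subgroup generated by the $g|_{\Gamma_i}$. They map to zero in $A_2$, and as $x$ varies they form a Zariski dense countable union of surfaces in $\bigcup_xR_x$. The residual line $L$ of such a point has $[L]_2=0$ by \eqref{triangle}, and so $[L]=c_F$ by Lemma \ref{square}. Those surfaces that meet the \'etale locus of the map to $F$ prove the assertion.
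\end{proof}

\section{Varying the line}

\subsection{}\label{setup}
Put $S_L:=q^{-1}(L)$, and let $U\subset F\setminus F'$ be the open set of lines to which $q$ is transversal. The surfaces $S_L$ are the fibres of the first of the two projections
$$p_0,p_1\colon I:=\LL\times_X\LL=\{(L,y,L')\mid y\in L\cap L'\}\longrightarrow F.$$
The open subset $I^\circ\subset I$ where at least one of $L,L'$ is of the first type is smooth and irreducible of dimension six. The diagonal $\Delta$ is a divisor in it.

We recall the following from \cite{V1,H1}. For general $L$, the surface $F_L$ is smooth and regular with $p_g=5$ and $b_2=60$, and $S_L$ is its blow-up in the point $L$. The exceptional curve $e$ is a section of $S_L\to L$. The quotient $\pi\colon F_L\to D_L$ satisfies $\omega_{F_L}\simeq\pi^*\ko(1)$, the invariant two-forms are the linear forms on $\PP^3$, and $\sigma|_{F_L}$ spans the anti-invariant ones. On $S_L$ one has
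\begin{equation}\label{numbers}
g^2=21,\quad g\cdot h=6,\quad h^2=g\cdot e=0,\quad h\cdot e=1,\quad e^2=-1.
\end{equation}
A primitive class $\alpha\in H^2(F)$ is orthogonal on $S_L$ to $g,h,e$, and its square is $2q_F(\alpha)$, where $q_F$ is the Beauville--Bogomolov form. Hence there is an orthogonal decomposition of variations of Hodge structures on $U$
$$H^2(S_L,\QQ)=\WW\oplus\VV_L,\qquad\WW:=H^2(\LL,\QQ)\oplus\QQ e,$$
in which $\WW$ is constant and $\VV$ has Hodge numbers $(4,28,4)$.

Write $\kn=\kn_{F_L/F}$. The differential of $p$ gives a map $q^*\kn_{L/X}\to p^*\kn$ on $S_L$, which away from $e$ is part of an exact sequence
\begin{equation}\label{normal}
0\longrightarrow\kt_{\LL/F}\longrightarrow q^*\kn_{L/X}\longrightarrow p^*\kn\longrightarrow0.
\end{equation}
The subbundle at $(x,L')$ is the direction of $L'$. For fixed $x$, these directions span the fibre of $\kn_{L/X}$, because $C_x$ is non-degenerate.

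The next lemma rests on the fact that lines on $X$ have the Lefschetz property in the sense of Koll\'ar \cite{Ko}.

\begin{lem}\label{bertini}
Let $Y\to F$ be a morphism from a smooth irreducible variety. For a general line $M$, the variety $Y_M:=S_M\times_FY$ is empty or smooth of pure dimension $\dim Y-2$. If the image of $Y$ has codimension at most one, then $Y_M$ is irreducible and $\pi_1(Y_M)\to\pi_1(Y)$ is surjective.
\end{lem}

\begin{proof}
For any smooth variety $T$ over $X$, the product $\LL^\circ\times_XT$ is smooth. So its general fibre $M\times_XT$ over $F$ is empty or smooth of dimension $\dim T-3$. Taking $T=\LL\times_FY$ gives the first assertion. Applied to strata, the argument also shows that a given proper closed subset of $T$ contains no component of $Y_M$.

Let $X^0\subset X$ be open and dense. The map $q^{-1}(X^0)\to F$ is smooth with connected fibres. By \eqref{cover}, the complement of its image has codimension at least two, so the image is simply connected. By Nori's homotopy sequence \cite[Lemma 1.5]{No}, the group $\pi_1(M\cap X^0)$ surjects onto $\pi_1(q^{-1}(X^0))$, and hence onto $\pi_1(X^0)$.

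Under the additional hypothesis, $T\to X$ is dominant by \eqref{cover}. Choose $X^0$ such that it is a topological fibre bundle over $X^0$. Its restriction to $M\cap X^0$ is then connected, and the fundamental group of this restriction surjects onto $\pi_1(T)=\pi_1(Y)$.
\end{proof}

\subsection{}
We first study $\VV$ infinitesimally, by the usual Koszul argument.

\begin{lem}\label{torelli}
The period map of\, $\VV$ is an immersion at a general line $L$.
\end{lem}

\begin{proof}
Write $\kt$, $\Omega$, $\omega$ for the tangent, cotangent, and canonical bundles of $F_L$. The Kodaira--Spencer map is the composition
$$T_LF=H^0(\kn_{L/X})\longrightarrow H^0(\kn)\longrightarrow H^1(\kt).$$
The remark after \eqref{normal} shows that the first arrow is injective and that $H^0(\kn^*)=0$. The kernel of the second arrow is a quotient of $H^0(\kt_F|_{F_L})\simeq H^0(\Omega_F|_{F_L})=H^0(\kn^*)$. So $T_LF$ injects into $H^1(\kt)$, and the image is $\iota$-invariant.

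The system $W=H^0(\omega)^+$ is base point free. The exact Koszul complex
$$0\to\kt\to W^*\otimes\Omega\to{\textstyle\bigwedge^2}W^*\otimes\Omega\otimes\omega$$
shows that $H^1(\kt)^+\to\Hom(W,H^1(\Omega))$ is injective if $H^0(\Omega\otimes\omega)^+=0$. By Serre duality, it remains to prove $H^2(D,\kt_D)=0$ for $D=D_L$.

Let $\mathcal I\subset\ko_D$ be the ideal of the nodes. In view of the exact sequence $0\to\kt_D\to\kt_{\PP^3}|_D\to\mathcal I(5)\to0$ and of $H^2(\kt_{\PP^3}|_D)^*=H^0(\Omega_{\PP^3}(1)|_D)=0$, we only need that the nodes impose independent conditions on quintics.

Now $D$ is the determinant of the symmetric $3\times3$ matrix describing the conics residual to $L$, and the nodes are cut out by its $2\times2$ minors, of degrees $2,3,3,4,4,4$. The quadric is irreducible, as $L$ is of the first type. It does not divide both cubics, as $D$ is irreducible. So the $16$ nodes form a proper subscheme of a finite complete intersection of type $(2,3,4)$. By the Cayley--Bacharach theorem \cite{EGH}, any such subscheme imposes independent conditions in degree $2+3+4-4=5$.
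\end{proof}

\subsection{}
To compute the monodromy for all cubics, we show that the degenerations in codimension one are always the simplest possible.

\begin{lem}\label{node}
Let $B\subset F\setminus U$ be an irreducible divisor. For general $L\in B$, the surface $S_L$ has exactly one singular point, and it is an ordinary double point. If $F'$ is irreducible, there is at most one such divisor.
\end{lem}

\begin{proof}
For $L'=\PP(E)\in F'$, the space $K=\{w\in V\mid\theta(E,E,w)=0\}$ has dimension four. In a basis $e_0,e_1$ of $E$ there is, up to scaling, one relation $\sum\beta_{ij}\theta(e_i,e_j,\cdot)=0$ with $(\beta_{ij})$ symmetric. This matrix is invertible, because $X$ is smooth. One has $T_{L'}F=\Hom(E,K/E)$, and differentiating the rank condition defining $F'$ gives
\begin{equation}\label{tangent}
T_{L'}F'=\Bigl\{\xi\Bigm|\sum\beta_{ij}\theta(e_i,\xi(e_j),w)=0\text{ for all }w\in K\Bigr\}.
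\end{equation}

A point $(x,L')\in S_L$ is singular if and only if $L'\in F'$ and $L\subset\PP(K)$. A general $L\in B$ is of the first type and lies in no plane of $X$. So the condition means that $\Pi\cap X=2L'+L$ for a plane $\Pi$ with $L'\subset\Pi\subset\PP(K)$. The pairs $(L',\Pi)$ form a $\PP^1$-bundle over $F'$, with a rational map $r\colon(L',\Pi)\mapsto L$ to $F$. This proves the last assertion.

For general $L\in B$, each point of $r^{-1}(L)$ is a general point of the $\PP^1$-bundle over some component $\Sigma$ of $F'_{\rm red}$, and this bundle maps generically finitely onto $B$. As $\sigma|_B\neq0$, the surface $\Sigma$ is not rational. In particular, $L'$ lies in no plane of $X$.

\smallskip
\emph{The scheme $F'$ is smooth at $L'$.} Otherwise, by \eqref{tangent}, we can choose locally along $\Sigma$ a vector $w\in K\setminus E$ with $\theta(E,K,w)=0$. Let $v$ be any local section of $E$, and denote a derivative along $\Sigma$ by a dot. Then $\dot v\in K$. Differentiating $\theta(v,v,w)=0$ gives $\dot w\in K$, and differentiating $\theta(v,w,w)=0$ then gives $\theta(\dot v,w,w)=0$. The vectors $\dot v$ span $K/E$, since otherwise the lines of $\Sigma$ would sweep out a plane. Hence $\theta(K,w,w)=0$, and so $\theta(u,u,K)=0$ for all $u\in\langle E,w\rangle$. This plane would thus be contained in $X$, a contradiction.

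\smallskip
\emph{The singularity is an ordinary double point.} Choose a basis $e_0,e_1,w_1,w_2$ of $K$ with $L'=\PP\langle e_0,e_1\rangle$ and $L=\PP\langle e_0,w_1\rangle$. Then $\theta(e_0,w_1,w_1)=0$. As $\Pi\not\subset X$, we can arrange $\theta(e_1,w_1,w_1)=1$ and $\theta(e_1,w_1,w_2)=0$. Put
$$b=\theta(e_0,w_1,w_2),\quad c=\theta(e_0,w_2,w_2),\quad d=\theta(e_1,w_2,w_2).$$
Nearby points of $S_L$ are given by $x=e_0+sw_1$ and a second point $y=e_1+uw_1+vw_2+n$ on the line, with $n$ in a fixed complement of $K$. The equations are $\theta(x,x,y)=\theta(x,y,y)=\theta(y,y,y)=0$. Their linear terms say $n=0$. The combination $\beta_{00}\theta(x,x,y)+\beta_{01}\theta(x,y,y)+\frac13\beta_{11}\theta(y,y,y)$ has no linear term, and its quadratic term for $n=0$ is
$$\beta_{00}(s+bv)^2+2\beta_{01}(s+bv)u+\beta_{11}u^2+\delta v^2,\qquad\delta=-\beta_{00}b^2+\beta_{01}c+\beta_{11}d.$$
We have to show $\delta\neq0$. Define $\xi$ by $e_0\mapsto-bw_1$ and $e_1\mapsto w_2$. The sum in \eqref{tangent} equals $0$ for $w=w_1$ and $\delta$ for $w=w_2$. So if $\delta=0$, then $\xi$ is tangent to $\Sigma$. The corresponding first order deformation $E_\varepsilon$ satisfies $\theta(E_\varepsilon,E_\varepsilon,w_1)=0$, and the plane $\PP\langle E_\varepsilon,w_1\rangle$ still contains $L$. This gives a non-zero tangent vector of the $\PP^1$-bundle in the kernel of $dr$, which is impossible at a general point.

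\smallskip
\emph{There is only one singular point.} The form $r^*\sigma$ is pulled back from $\Sigma$. So the fibre over $L'$ maps to the unique leaf through $L$ of the rank one foliation $\ker(\sigma|_B)$. The lines in this leaf span $\PP(K)$, so $L$ determines $K$. If the cubic surface $X\cap\PP(K)$ were singular along a second line, it would contain the span of the two lines, and $L'$ would lie in a plane of $X$.
\end{proof}

\begin{prop}\label{monodromy}
The monodromy group of\, $\VV$ is Zariski dense in ${\rm O}(\VV_L)$.
\end{prop}

\begin{proof}
First let $X$ be general. We claim that the invariant part of $H^2(S_L,\QQ)$ is $\WW$.

Let $X^0\subset X$ be the locus over which $q$ is smooth, and let $\LL^0$ and $I^0$ be its preimages. The general curve of genus four occurs as $C_x$ for some pair $(X,x)$. Hence the monodromy group of $R^1:=R^1q_*\QQ$ on $X^0$ is normal in a Zariski dense subgroup of ${\rm Sp}_8$, and so it is dense or finite. If it were finite, the curves $C_x$ would all be isomorphic. Having no automorphisms, they would form a trivial family, contrary to $b_1(\LL)=0$. Therefore $H^0(X^0,R^1\otimes R^1)=\QQ$.

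The Leray spectral sequence now shows that $H^2(I^0,\QQ)$ is spanned by $[\Delta]$ and the two pull-backs of $H^2(\LL^0,\QQ)$. So its part of weight two is spanned by $[\Delta]$ and the two pull-backs of $H^2(\LL,\QQ)$, all of which restrict to $\WW$. An invariant class on $S_L$ extends to a smooth compactification of $I^\circ$. The extension is thus a combination of these classes and of divisors disjoint from $I^0$. The latter restrict to multiples of $h$ by Lemma \ref{integral}. This proves the claim.

Since $F$ is simply connected and $F'$ is irreducible, Lemma \ref{node} shows that the monodromy group is generated by the reflections in a single orbit of vanishing cycles. These span $\WW^\perp=\VV_L$. By Deligne \cite[Section 4.4]{De}, such a group is finite or Zariski dense in the orthogonal group. Lemma \ref{torelli} excludes the first case.

Now let $X$ be arbitrary, and let $\Gamma\subset F$ be a general linear section of dimension one. By Bertini's theorem and Lemma \ref{node}, the map $p_0^{-1}(\Gamma)\to\Gamma$ has a smooth source and non-degenerate critical points with distinct critical values. Its monodromy group is therefore unchanged by small deformations of $(X,\Gamma)$. For a general nearby pair, $\pi_1(\Gamma\cap U)\to\pi_1(U)$ is surjective by the Lefschetz theorem, and the first case applies.
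\end{proof}

\subsection{}
Let $Z\subset F$ be the union of $F\setminus U$ and the set of all $L\in U$ with the following property: the parallel transport of some class $0\neq\lambda\in\VV_L\otimes\CC$ is orthogonal to $\VV^{2,0}$ along a germ of an analytic curve through $L$.

\begin{prop}\label{NL}
The set $Z$ is a proper Zariski closed subset of $F$. As $X$ varies, these sets form a closed subset of the universal Fano variety.
\end{prop}

\begin{proof}
Let $\mathcal V$ be the algebraic vector bundle with connection associated with $\VV$. Parallel transport of $\lambda$ defines a section of $\mathcal V/F^1\mathcal V$ on the $n$th infinitesimal neighbourhood of $L$ in $U$, and this section depends algebraically on $(X,L,\lambda)$. The class $\lambda$ has the stated property if and only if the zero scheme of the section has length greater than $n$ for all $n$. These are closed conditions on $\PP(\mathcal V)$. So the sets $Z$ form a closed subset.

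Next, we show that every irreducible subvariety $Y\subset U$ of positive dimension through a very general point has connected algebraic monodromy group ${\rm SO}(\VV_L)$. The subvarieties of $U$ form countably many families. So $Y$ is a member of a family which dominates $U$ and in which the smooth loci form a topological fibre bundle over a smooth base. The fundamental group of the total space has an image of finite index in $\pi_1(U)$, and that of a fibre has a normal image in it. By Proposition \ref{monodromy}, the group in question is ${\rm SO}(\VV_L)$ or trivial. In the second case the period map would be constant on $Y$, contrary to Lemma \ref{torelli}.

Finally, let $L\in Z\cap U$. The compact dual $\check D$ of the period domain parametrises isotropic four-dimensional subspaces of $\CC^{36}$. Those orthogonal to $\lambda$ form a subvariety $\check D_\lambda$ of codimension four. So the intersection of $U\times\check D_\lambda$ with the graph of the multivalued period map has expected dimension zero, and yet it contains a curve. By the Ax--Schanuel theorem \cite[Theorem 1.1]{BT}, a component of such an intersection of larger than expected dimension projects into a proper weak Mumford--Tate subvariety of $U$. Such a subvariety has a strictly smaller connected algebraic monodromy group. Thus $L$ is not very general, and $Z\neq F$.
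\end{proof}

We will use the proposition in the following way. If a family of divisors on the surfaces $S_L$ is parametrised by a variety whose image in $F$ has positive dimension and is not contained in $Z$, then the class of its general member has no component in $\VV$. As $S_L$ is regular,
\begin{equation}\label{NLuse}
\text{the general member lies in }\Pic(\LL)_\QQ\oplus\QQ e\subset\Pic(S_L)_\QQ.
\end{equation}

\section{The image of the push-forward}

\subsection{}
Over the open set of general lines, consider the forms $\sigma_0=p_0^*\sigma$, $\sigma_1=p_1^*\sigma$, and $\sigma_2=\iota^*\sigma_1$ on $I$. We use Mumford's theorem in the following form \cite[Proposition 22.24]{V3}: a family of rationally trivial zero-cycles induces the zero map on holomorphic forms. With \eqref{triangle} it gives the well-known relation
\begin{equation}\label{sum}
\sigma_0+\sigma_1+\sigma_2=0.
\end{equation}
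Contracting $\sigma_1^2$ with lifts of two tangent vectors of $F$ and restricting to the fibre defines a map
$$\mu=\mu^++\mu^-\colon{\textstyle\bigwedge^2}T_LF\longrightarrow H^0(\omega_{F_L})=H^0(\omega_{F_L})^+\oplus H^0(\omega_{F_L})^-.$$
Equivalently, $\mu(u\wedge v)$ is the product of the normal fields given by $u$ and $v$ in $\det\kn\simeq\omega_{F_L}$. Recall that $\kn_{L/X}\simeq\ko(1)\oplus\ko^{\oplus2}$, and put $\Lambda=H^0(\ko(1))\subset T_LF$.

\begin{lem}\label{mu}
One has $\mu^-(u\wedge v)=-\sigma(u,v)\,\sigma|_{F_L}$. The map $\mu^+$ is surjective, and $\Lambda$ is the only plane in $T_LF$ on which it vanishes.
\end{lem}

\begin{proof}
The formula follows from $\sigma_1^2-\sigma_2^2=-\sigma_0(\sigma_1-\sigma_2)$. By \eqref{normal}, the map $\mu$ factors as
$${\textstyle\bigwedge^2}H^0(\kn_{L/X})\longrightarrow H^0({\textstyle\bigwedge^2}\kn_{L/X})\longrightarrow H^0(\omega_{F_L}).$$
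The first arrow is surjective with kernel $\bigwedge^2\Lambda$. The second is injective, again by the remark after \eqref{normal}, and both spaces have dimension five. So $\mu$ is surjective, and $\Lambda$ is Lagrangian.

Evaluating $\mu$ and $\iota^*\mu$ at a general point of $F_L$ gives two-forms $\phi_1,\phi_2$ on $T_LF$. Both are pulled back from two-dimensional normal spaces, so $\phi_i^2=0$. As $\phi_1-\phi_2$ is a non-zero multiple of $\sigma$, we get $(\phi_1+\phi_2)\wedge\sigma=0$. In other words, $\mu^+$ annihilates the bivector $\sigma^{-1}$. Its kernel has dimension two, so it is spanned by $\sigma^{-1}$ and $\bigwedge^2\Lambda$. As $\Lambda$ is Lagrangian, the only decomposable vectors in this span are those in $\bigwedge^2\Lambda$.
\end{proof}

\subsection{}
Choose a countable algebraically closed field $k\subset\CC$ over which $X$, $\sigma$, and the open set of general lines are defined. For a general line $L_0$, let $B\subset F$ be the smallest closed subvariety defined over $k$ that contains it.

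\begin{lem}\label{mumford}
Let $Y$ be a smooth irreducible variety with morphisms $y_i\colon Y\to F_{L_0}$, and let $n_i$ be integers such that $\sum n_i[y_i(t)]_4$ is independent of $t\in Y$. Then $\sum n_iy_i^*\omega=0$ for all $\omega\in\mu(\bigwedge^2T_{L_0}B)$.
\end{lem}

\begin{proof}
Fix $t_0\in Y$. The cycles $z_t=\sum n_i([y_i(t)]-[y_i(t_0)])$ are annihilated by $f_*+2$. Spread out $Y$, $y_i$, and $t_0$ to a smooth family $\ky\to B'$ of $k$-varieties with a smooth map $B'\to B$, such that $Y$ is the fibre over a $k$-generic complex point. A very general point of $Y$ is $k$-generic in $\ky$, so $(f_*+2)z_t=0$ for all $t\in\ky$. Since $(f^*+2)\sigma^2=6\sigma^2$, Mumford's theorem shows that the form $\sum n_iy_i^*\sigma^2$ on $\ky$ is pulled back from $B'$. Now contract it with lifts of two vectors in $T_{L_0}B$ and restrict to $Y$.
\end{proof}

\begin{proof}[Proof of the assertions on images in Theorems \ref{main} and \ref{special}]
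Suppose that $\mu^\pm(\bigwedge^2T_{L_0}B)$ contains a form $\omega\neq0$, and consider
$$F_{L_0}^n\longrightarrow A_4,\qquad(y_i)\longmapsto\sum\bigl([y_i]\pm[\iota y_i]\bigr)_4.$$
By Lemma \ref{mumford}, a subvariety on which this map is constant is isotropic for the generically non-degenerate form $\sum\pr_i^*\omega$. If it passes through a general point, it has dimension at most $n$. On the other hand, suppose that the image of \eqref{plus} or \eqref{minus}, according to the sign, is covered by a family of dimension $d$. Rational equivalence defines a countable union of closed conditions. So through a very general point there is such a subvariety of dimension at least $2n-d$. For $n>d$ this is a contradiction, and the image is infinite-dimensional.

If $\dim B\geq3$, then $\sigma|_B\neq0$, and Lemma \ref{mu} provides $\omega$ for both signs. If $\dim B=2$ and $\mu^+$ vanishes on $\bigwedge^2T_{L_0}B$, then $T_{L_0}B=\Lambda$. The lines in $B$ then sweep out only a surface, which must be a plane. This is excluded for general $L_0$. As there are only countably many subvarieties defined over $k$, the assertions on infinite-dimensionality follow.

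If $[L_0]=c_F$, then \eqref{minus} is zero by Lemma \ref{square}, as already observed by Vial in \cite[Remark 4.6]{H}. By Lemma \ref{dense}, this happens on a Zariski dense union of surfaces.

Finally, let $L_0$ be very general, so that $B=F$. The pairs $(y,y')\in F_{L_0}^n\times F_{L_0}^n$ for which $\sum\pi(y_i)$ and $\sum\pi(y_i')$ have the same image in $A$ form a countable union of closed subvarieties. Let $Y$ be a resolution of one that dominates the first factor. By Lemmas \ref{mu} and \ref{mumford},
$$\sum y_i^*\omega=\sum y_i'^*\omega\qquad\text{for all }\omega\in H^0(\omega_{F_{L_0}})^+=H^0(\PP^3,\ko(1)).$$
Take the $n$th exterior power at a general point of $Y$, where the left side does not vanish. It follows that $\prod\omega(\pi(y_i))$ and $\prod\omega(\pi(y_i'))$ are proportional as polynomials in the linear form $\omega$. By unique factorisation, $\sum\pi(y_i)=\sum\pi(y_i')$ as cycles at the general point of $Y$, and hence on all of $Y$.
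\end{proof}

\section{The kernel of the push-forward}

\subsection{}
We now fix a line $M$ and regard it as a point of $F_L$ for all lines $L$ meeting it. Put $S=S_M$ and
$$\ks:=S\times_FI^\circ\subset\{(x,L,y,L')\mid x\in M\cap L,\ y\in L\cap L'\},$$
with projections $\varpi\colon\ks\to S$ and $\nu\colon\ks\to I^\circ$. For general $M$, this is a smooth fourfold by Lemma \ref{bertini}. The general fibre of $\varpi$ is $S_L$, and $\varpi$ has the section $s(x,L)=(x,L,x,M)$.

The following is the central result of the paper. It is essential that it holds on a Zariski open set, for we will apply it to a line with $[M]=c_F$.

\begin{prop}\label{key}
For all $M$ in a dense Zariski open subset of $F$, there is no class $\xi\in\CH^2(I^\circ)_\QQ$ with $[s]=\nu^*\xi$ over the generic point of $S$.
\end{prop}

\begin{proof}
We construct a linear form $\ell$ on $\CH^2(\ks)_\QQ$ with $\ell(s)\neq0$ that vanishes on the image of $\nu^*$ and on all surfaces not dominating $S$. By the localisation sequence, this is enough.

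By \eqref{numbers}, the class $\gamma:=12e-2g+7h$ on $S$, or on any $S_L$ with $L\in U$, satisfies
\begin{equation}\label{gamma}
\gamma\cdot\Pic(\LL)=0\quad\text{and}\quad\gamma\cdot e=-5.
\end{equation}
On the fibres of $p_0$ it is induced by $\tilde\gamma:=12\Delta-2p_1^*g+7h\in\Pic(I^\circ)$.

The open set $S^\circ=S\cap\LL^\circ$ has a finite complement, so $\Pic(S^\circ)=\Pic(S)$, and $\varpi$ is proper over it. Consider the smooth threefold $\kc:=S\times_MS^\circ$ and the embedding
$$j\colon\kc\longrightarrow\ks,\qquad(x,L,L')\longmapsto(x,L,x,L').$$
The projection $\pr_2\colon\kc\to S^\circ$ is proper with fibres $C_x$. The normal bundle of $j$ is $\pr_1^*\kt_{\LL/F}$, of class $\pr_1^*(2h-g)$, which has degree $-6$ on these fibres. For $z\in\CH^2(\ks)_\QQ$ define
$$a(z)=\pr_{2*}j^*z,\qquad b(z)=\varpi_*(z\cdot\nu^*\tilde\gamma)\qquad\text{in }\Pic(S)_\QQ,$$
and put $\ell(z)=\gamma\cdot(5a(z)+b(z))$.

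\smallskip
\emph{The section.} It is the image of $\pr_2^{-1}(e)$ under $j$. Hence $a(s)=-6e$. Also $b(s)=s^*\nu^*\tilde\gamma=12e+7h$. Thus
$$\ell(s)=\gamma\cdot(-18e+7h)=90.$$

\emph{Classes from $I^\circ$.} By base change, $a(\nu^*\xi)$ is the restriction of the push-forward of $\xi$ under $\LL\times_X\LL^\circ\to\LL^\circ$. Likewise, $b(\nu^*\xi)$ is the pull-back of $p_{0*}(\xi\cdot\tilde\gamma)\in\Pic(F\setminus F')_\QQ$. Both come from $\Pic(\LL)_\QQ$, so $\ell(\nu^*\xi)=0$ by \eqref{gamma}.

\smallskip
\emph{Surfaces in a fibre.} If $W\subset\varpi^{-1}(x,L)$, then $b(W)=0$, and $a(W)$ is supported on $C_x$. This curve is integral by Lemma \ref{integral}. So $a(W)$ is a multiple of $h$, and $\ell(W)=0$.

\smallskip
It remains to treat an irreducible surface $W$ that dominates a curve $R\subset S$. We may work modulo surfaces in fibres. There are three cases.

\smallskip
\emph{The case $R=e$.} Here $\varpi^{-1}(e)=e\times S$, and we may replace $W$ by $e\times R'$ with $R'\in\Pic(S)$. Then $a(W)=R'$ and $b(W)=(\gamma\cdot R')e$. So $\ell(W)=0$ by \eqref{gamma}.

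\smallskip
\emph{The case $R\neq e$ and $p(R)\not\subset Z$.} By \eqref{NLuse}, we may replace $W$ by a combination of classes $\varpi^*R\cdot\nu^*\beta$, where $\beta$ either is $\Delta$ or comes from the second factor $\LL$ of $I$. For $\beta=\Delta$ one finds $a=R$ and $b=-5R$. In the other case $a=(R\cdot h)\beta|_S$ and $b=(\beta\cdot\gamma)R=0$. Both times $\ell$ vanishes.

\smallskip
\emph{The case $p(R)\subset Z$.} By Proposition \ref{NL}, the set $Z$ has only finitely many divisorial components $B$. Using Lemma \ref{node}, choose for each of them a smooth dense open subset $B^0\subset B\setminus F'$ such that blowing up the nodes of the fibres, if there are any, turns $p_0^{-1}(B^0)$ into a smooth projective family $\ky\to B^0$. Its fibres are regular surfaces. These choices do not depend on $M$.

By Lemma \ref{bertini}, for general $M$ the curve $R$ is the closure of one of the smooth irreducible curves $B^0_M$, and $\pi_1(B^0_M)\to\pi_1(B^0)$ is surjective. The strict transform of $W$ defines a Hodge class on a fibre of $\ky$ that is invariant along $B^0_M$, and hence along $B^0$. By the global invariant cycle theorem, semisimplicity, and the Lefschetz $(1,1)$-theorem, this class is the restriction of a $\QQ$-divisor on $\ky$. Let $\xi\in\CH^2(I^\circ)_\QQ$ be the closure of the image of this divisor. Since $S$ is transversal to $B^0$, the class $\nu^*\xi$ equals $[W]$ modulo surfaces in fibres. Therefore $\ell(W)=\ell(\nu^*\xi)=0$.
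\end{proof}

\subsection{}
Let $\kappa=\CC(F)$, and let $\bar\eta\in F(\bar\kappa)$ be the geometric generic point. For very general $L_0$, a suitable isomorphism $\bar\kappa\simeq\CC$ identifies the maps \eqref{plus} and \eqref{minus} for $\bar\eta$ with those for $L_0$; see \cite[Lemma 2.1]{Vi}. So we may work with $\bar\eta$.

\begin{proof}[End of the proof of Theorem \ref{main}(i)]
Since $\CH_0(F_{L_0})^-\to A_2$ is injective, the kernel of \eqref{plus} is the kernel of the whole push-forward $\CH_0(F_{L_0})\to A$. Suppose that it has finite rank. Let $G\subset\CH_0(S_{\bar\eta})_\QQ$ be spanned by the points $(x,M)$ for which $M$ lies on a constant cycle surface of $F$. All these points have the same image $c_F$, so $G$ is finite-dimensional. Hence there is an irreducible finite \'etale cover $Y\to U'$ of a dense open subset $U'\subset U$ such that every class in $G$ comes from $\CH^2(Y\times_FI)_\QQ$.

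By Lemma \ref{dense}, there is a smooth open subset $\Sigma\subset U$ of an irreducible constant cycle surface such that each $M\in\Sigma$ satisfies Proposition \ref{key}, has $Y_M$ irreducible, and lies in no plane of $X$. Consider the irreducible fourfold
$$T=\{(M,x,L)\mid M\in\Sigma,\ (x,L)\in S_M\}.$$
The lines in $\Sigma$ sweep out a divisor in $X$, which a general line meets at a general point. So $T\to F$, $(M,x,L)\mapsto L$, is dominant and generically finite. After embedding $\CC(T)$ into $\bar\kappa$, the tautological section $s=(x,M)$ of $T\times_FI\to T$ gives an element of $G$.

Therefore, over the generic point of the irreducible variety $T\times_FY$, the class $[s]$ is pulled back from $Y\times_FI$. Push forward along $T\times_FY\to T$ and divide by the degree. We find that over a dense open subset of $T$, the class $[s]$ is the pull-back of some $\xi\in\CH^2(I^\circ)_\QQ$. Restricting to the fibre $S_M$ over a general $M\in\Sigma$ contradicts Proposition \ref{key}.
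\end{proof}

\subsection{}
For the anti-invariant part, we split $[L_0]_2$ into two classes of square zero. The construction is suggested by Voisin's surface decomposition of $F$ \cite{V4}.

\begin{proof}[End of the proof of Theorems \ref{main}(ii) and \ref{special}(ii)]
There is an ample divisor $\Theta\subset F$ with $[M]_4=0$ for all $M\in\Theta$. For very general $X$, take the divisor of lines $M$ residual to lines $L'\in F'$. Indeed, $[L']_4=0$ by \cite[Proposition 19.5]{SV} and $[M]_2=-2[L']_2$, so Lemma \ref{square} applies. For arbitrary $X$, take a limit of these divisors. The condition can be written as $([F_M]-\psi(c_F))^2=0$, and so it is preserved under specialisation.

By ampleness, $\Theta\cap F_{L_0}$ meets its image under $\iota$. So there is a triangle $L_0,L_1,L_2$ with $L_1,L_2\in\Theta$. Put $a_i=[L_i]_2$. The class $a_1-a_2$ lies in the kernel
$$N=\{b\in A_2\mid a_0*b=0\}$$
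of \eqref{minus}. If $a_1=a_2$, then $a_0*a_0=4a_1*a_1=0$, so $a_0\in N$. If moreover $a_0=0$, then $N=A_2$. In all cases $N\neq0$.

Now take $L_0=\bar\eta$, and suppose that $N\subset\CH_0(F_{\bar\kappa})$ has finite rank. Then $\Gal(\bar\kappa/\kappa)$ acts on $N$ through a faithful action of a finite quotient $\Gal(\kappa'/\kappa)$. Extend $f^*\colon\kappa\to\kappa$ to an automorphism $\tilde f$ of $\bar\kappa$. It sends $a_0$ to $-2a_0$, so $\tilde f(N)=N$. Thus $\tilde f(\kappa')$ is the fixed field of the kernel of the action of $\Gal(\bar\kappa/f^*\kappa)$ on $N$, and so $\tilde f(\kappa')\subset\kappa'$.

Let $R\subset F$ be the reduced branch divisor of $\kappa'/\kappa$. As $f$ is \'etale in codimension one, the inclusion implies $f^*R\leq R$. But $(f^*R\cdot g^3)=7(R\cdot g^3)$, so $R=0$. Since $F$ is simply connected, purity of the branch locus gives $\kappa'=\kappa$.

Hence $[L_1]-[L_2]=a_1-a_2$ is Galois invariant. By Mumford's theorem, the form $L_1^*\sigma-L_2^*\sigma$ descends to a holomorphic form $t\sigma$ on $F$. With \eqref{sum} we obtain $2L_1^*\sigma=(t-1)\sigma$ and $2L_2^*\sigma=-(t+1)\sigma$. Both forms are degenerate, because $L_1$ and $L_2$ move in the divisor $\Theta$. So $t=1$ and $t=-1$, a contradiction.
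\end{proof}

\section{Products of divisors}

\subsection{}
Write $H=H^2(F,\CC)_{\pr}$, and let $S^2_0H\subset H^4(F,\CC)$ be the kernel of $q_F\colon S^2H\to\CC$. The monodromy group of the family of all smooth cubics is Zariski dense in ${\rm O}(H)$; see \cite{Be}. So $S^2_0H$ is irreducible under each of its subgroups of finite index. It contains $\sigma^2$.

\begin{proof}[Proof of Theorem \ref{main2}(i)]
We restrict to the open set of cubics for which all $C_x$ are curves, so that $I$ is irreducible. Write $\alpha_i=p_i^*\alpha$ for classes $\alpha$ on $F$. The rule $\alpha^2\mapsto g_0^2\,\alpha_1(\alpha_0+\alpha_1)$ defines a linear map $\tau\colon S^2_0H\to H^8(I,\CC)$.

We first show that there is a constant $c\neq0$ with
\begin{equation}\label{pairing}
\int_I\tau(\eta)\,\delta_0\,\beta=0,\qquad\int_\Delta\tau(\eta)\,\delta_0=0,\qquad\int_I\tau(\eta)\,\zeta_1=c\int_F\eta\,\zeta
\end{equation}
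for all $\eta,\zeta\in S^2_0H$, $\delta\in H^2(F)$, and $\beta\in\pr_2^*H^2(\LL)$. All these expressions are monodromy invariant. The representation $S^2_0H$ occurs neither in $\CC$ nor in $H$, and it occurs once in $H\otimes H$. This proves the second formula and reduces the other two to the case $\eta=\sigma^2$, $\zeta=\bar\sigma^2$, $\delta=\bar\sigma$, $\beta=\bar\sigma_1$.

Represent $g$ by a K\"ahler form. By \eqref{sum}, the form $\tau(\sigma^2)=-g_0^2\sigma_1\sigma_2$ is $\iota$-invariant. Hence
$$2\int_I\tau(\sigma^2)\bar\sigma_0\bar\sigma_1=\int_I\tau(\sigma^2)\bar\sigma_0(\bar\sigma_1+\bar\sigma_2)=-\int_I\tau(\sigma^2)\bar\sigma_0^2=0,$$
as $g^2\bar\sigma^2=0$ on $F$. Consequently,
$$\int_I\tau(\sigma^2)\bar\sigma_1^2=\int_Ig_0^2\,\sigma_1\sigma_2\,\overline{\sigma_1\sigma_2}.$$
This is positive, because the component of $\sigma_1\sigma_2=\frac12(\sigma_0^2-\sigma_1^2-\sigma_2^2)$ in $p_0^*\Omega^2_F\otimes\omega_{I/F}$ is $-\mu^+\neq0$. This proves \eqref{pairing}.

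Next we show that for $X$ in a dense open set, $\int_W\tau(\eta)=0$ for every irreducible fourfold $W\subset I$ with $p_0(W)\neq F$.

By Proposition \ref{NL}, the sets $p_0^{-1}(Z)$ form an algebraic family as $X$ varies. So over an \'etale cover of a dense open set of cubics, there is a smooth projective family of possibly disconnected varieties $Y$ of dimension at most five, with surjections $Y\to p_0^{-1}(Z)$. The kernel of the composition $S^2_0H\to H^8(I)\to H^8(Y)$ is stable under a subgroup of finite index of the monodromy group. It contains $\sigma^2$, whose image has type $(6,2)$. So the composition is zero. This settles the case $p_0(W)\subset Z$.

If $p_0(W)\not\subset Z$, then $p_0(W)$ is a surface or a divisor. For a surface, $\int_W\tau(\eta)$ is a multiple of $\int_{F_L}\eta=2q_F(\eta)=0$. For a divisor $\delta$, by \eqref{NLuse} the class of $W$ is a combination of classes $\delta_0\cdot\beta$, of $\delta_0\cdot\Delta$, and of cycles already treated. So \eqref{pairing} applies.

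Now let $\zeta\in S^2\CH^1(F)_{\pr}$. The general lines $L$ with $\zeta|_{F_L}=0$ form a countable union of closed subsets, and there are only countably many $\zeta$. So it suffices to show that $\zeta=0$ if $\zeta|_{F_L}=0$ for all general $L$. Taking degrees gives $\zeta\in S^2_0H$. By spreading out, a multiple of $\zeta_1\cap[I]$ is a sum of fourfolds that do not dominate $F$. Hence $\int_F\zeta^2=0$ by \eqref{pairing}. By the Fujiki relation, $\int_F\zeta^2$ is twice the square of $\zeta$ for the form induced by $q_F$ on $H\otimes H$. As $q_F$ is negative definite on $\CH^1(F)_{\pr}$, this gives $\zeta=0$.
\end{proof}

\subsection{}
Relations between products come from planes. For a plane $P\subset X$, write $p_*q^*[P]=g/3+\alpha_P$ with $\alpha_P$ primitive.

\begin{lem}\label{planes}
For general $L$, there is an affine linear map $\CH^1(F)_{\pr}\otimes\QQ\to\CH_0(F_L)_\QQ$ that sends $\alpha_P$ to $\alpha_P^2|_{F_L}$ for every plane $P\subset X$.
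\end{lem}

\begin{proof}
The divisor $p_*q^*[P]$ is effective and supported on the lines meeting $P$. Its pull-back $R\subset S_L$ has degree two on the fibres $C_x$. It contains none of these integral curves, as it is disjoint from $e$. So $R\to L$ is a finite flat double cover, and therefore $\omega_R$ is pulled back from $L$, say of class $mh$. Adjunction gives
$$R\cdot R=(mh-K_{S_L})\cdot R\quad\text{in }\CH_0(S_L)=\CH_0(F_L).$$
Here $K_{S_L}=g-h$, and $q_F(\alpha_P)$ is the same for all planes. So taking degrees shows that $m$ is independent of $P$. Now substitute $R=g/3+\alpha_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(ii)]
Let $X$ be the Fermat cubic. We claim that, up to scaling, the only polynomial of degree at most two on $H^{1,1}(F)_{\pr}\simeq H^{2,2}(X)_{\pr}$ that vanishes at all $\alpha_P$ is $q_F-q_F(\alpha_P)$. In particular, the $\alpha_P$ span this space. Given the claim, Lemma \ref{planes} shows that for every linear form $\lambda$ on $\CH_0(F_L)_\QQ$, the quadratic form $\lambda(\alpha^2|_{F_L})$ is a multiple of $q_F$. This is the assertion.

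The residues of the monomials $\prod_{i\in J}x_i$, for the $20$ subsets $J\subset\{0,\dots,5\}$ with three elements, give coordinates $v_J$ on $H^{2,2}(X)_{\pr}$. The group of diagonal automorphisms acts on $v_J$ by the character with exponent $2$ on $J$ and $1$ elsewhere. A permutation $w$ sends $v_J$ to ${\rm sgn}(w)v_{w(J)}$.

Each partition $m$ of the six indices into pairs defines a plane $P_m$, with equations $x_i+x_j=0$ for $\{i,j\}\in m$. Its diagonal stabiliser forces $v_J(P_m)=0$ unless $J$ is \emph{transversal} to $m$, that is, contains one element of each pair. Since $\alpha_{P_m}\neq0$, the action of the permutations shows the following. The value $(v_Jv_{J'})(P_m)$ is a non-zero constant depending only on $|J\cap J'|$ if both sets are transversal to $m$, and it is zero otherwise.

The polynomials vanishing at all $\alpha_P$ decompose according to characters. There are four types of eigenspaces in the space of polynomials of degree at most two.
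\begin{itemize}
\item The span of $v_J^2$ and $v_{J^c}$. These are independent as functions on the set of planes, since a transposition inside $J$ fixes the first and changes the sign of the second.
\item The span of one product $v_Jv_{J'}$ with $|J\cap J'|=2$. It is non-zero on some $P_m$.
\item The span of the three products $v_Jv_{J'}$ with $J\cap J'=\{i\}$ and $(J\cup J')^c=\{j\}$. Their values on the three planes $P_m$ with $\{i,j\}\in m$ form a matrix with zero diagonal and equal non-zero entries elsewhere. It is invertible.
\item The span of $1$ and the ten products $v_Jv_{J^c}$. Each product is non-zero on six planes $P_m$, and any two share two of them. So the incidence matrix has a positive definite Gram matrix, and the ten products are independent.
\end{itemize}
Hence the space of vanishing polynomials has dimension at most one, as claimed.
\end{proof}

\end{document}
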